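\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Exact Born Statistics without Ghost Waves: A Local Deterministic Map with Optimal Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilot-wave theories reproduce quantum statistics by means of waves that travel where the particle does not. Rahman proposed replacing these waves by a local chaotic map, and obtained qualitative agreement with quantum mechanics in three examples. We construct a finite-dimensional deterministic map for which the agreement is exact. The particle responds to the apparatus only at its own position and interacts with no other trajectory. For almost every initial condition its stroboscopic position is eventually constant, and the final position has the Born distribution of the Schr\"odinger equation. This holds in dimensions one to three for bounded integrable static potentials, including barriers and slits, with no special rule at the slits. The error after $n$ iterations is $O(1/n)$. A variant reaches error $\eps$ in $O(\log(1/\eps))$ iterations on average. We prove that no local trajectory model, even with unlimited memory, can improve either rate.
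\end{abstract}

\section{Introduction}

Determinism is compatible with quantum statistics, as Bohm's theory shows \cite{Bohm}. That theory, however, needs a wave on every branch of an interferometer, including the empty ones. Hardy argued that such ``ghost waves'' cannot be avoided if the particle follows a single branch \cite{Hardy}. It is natural to ask how much a particle can do with no wave to guide it.

Rahman \cite{Rahman} approached this question with a kicked map driven by the logistic map. In his simulations, ensembles of trajectories resemble a spreading packet, a double slit pattern, and a tunneling packet. No quantitative agreement with the Schr\"odinger equation is claimed. The fringes come from resetting the chaotic variables at the slits, and they appear after a reset even if there are no slits. He leaves open how the map should depend on the Hamiltonian.

Other deterministic models place the required information outside the particle. Darrow's droplet-inspired system \cite{Darrow} reduces to Bohmian mechanics, and Blasiak's local model \cite{Blasiak} reproduces single-particle interferometry, but both contain a field. Many interacting worlds \cite{HDW} couple the trajectories of the ensemble to each other. Event-based models \cite{Jin} let the detectors remember earlier particles. Most recently, Montes \cite{Montes} obtained oscillator eigenfunctions from the wave deposited by a single trajectory, leaving the Born rule aside.

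There are also dynamical mechanisms for the Born rule itself, such as Pearle's gambler's ruin \cite{Pearle} (see also \cite{Kryukov}) and Palmer's intertwined basins of attraction \cite{Palmer}. These take the quantum state at the time of measurement as given.

In this paper we give a systematic rule of the kind Rahman asked for, and prove that it is exact. The particle travels along scattering paths one after another, in the spirit of Feynman \cite{Feynman}. The amplitude of each path kicks one of two counters up or down. A walk with drift $\alpha$ never returns to zero with probability $|\alpha|$, so two such walks both escape with probability $\alpha^2$. This is where the square in the Born rule comes from. We know of no earlier local, finite-dimensional model with independent trajectories that gives the Born law for general potentials, nor of earlier sharp rates for this problem.

Several ingredients are borrowed. Sampling a Neumann series by random paths is due to von Neumann and Ulam \cite{FL}. Turning a coin of unknown bias into another coin is the Bernoulli factory problem \cite{KO}, and Dale, Jennings and Rudolph \cite{DJR} used the zeros of quantum probabilities to separate its classical and quantum versions. Our lower bounds quantify that obstruction. They are related to the bound of Aaronson and Chen for Fourier sampling \cite{AC}, which concerns growing systems at fixed error, whereas we fix the system and let the error vanish. The picture of a particle in rapid discontinuous motion appears in Gao \cite{Gao}.

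\section{Model setup}\label{sec:model}

Let $d\in\{1,2,3\}$, take $\hbar=1$ and mass $1/2$, and write
\begin{equation}
H=-\Delta+V,\qquad \psi(t)=e^{-itH}\psi_0 .
\end{equation}
Fix $T>0$ and two nonzero, nonnegative envelopes $U,F\in L^1(\R^d)\cap L^\infty(\R^d)$. An \emph{experiment} is a real Borel potential $V$ together with a unit vector $\psi_0$ in the domain of $H^2$, such that
\begin{equation}\label{eq:class}
|V|\le U,\qquad |f_j|\le F,\quad\text{where } f_j=H^j\psi_0,\quad j=0,1,2 .
\end{equation}
With suitable envelopes this covers every bounded integrable $V$ with every Schwartz packet that vanishes near its support. It also covers every $V\in C_c^2$ with every Schwartz packet. The $f_j$ are static local expressions that describe the source. Constants $C$ depend only on $d,U,F,T$.

A \emph{local trajectory model} is a measurable iteration
\begin{equation}\label{eq:local}
s_{n+1}=\Phi\bigl(s_n,\;(V,f_0,f_1,f_2)(x_n)\bigr),\qquad x_n=x(s_n)\in\R^d ,
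\end{equation}
together with a probability law for $s_0$. Neither $\Phi$ nor this law may depend on the experiment. Thus the particle learns about the apparatus only by being there. The \emph{error} of a random position $X$ at time $t$ is the total variation distance
\[
\sup_B\Bigl|\P(X\in B)-\int_B|\psi(t,x)|^2dx\Bigr| .
\]
We now describe our model. The observation time $t\in[0,T]$ is a parameter; Corollary \ref{cor:time} lets it advance with the iteration.

\paragraph{Excursions.}
Put $M=\|U\|_\infty$, $\Lambda=\|U\|_1$ and $d\nu=U\,dy/\Lambda$. Lemma \ref{lem:matrix} supplies a number $\eta>\max(1,M)$ and an integer $m$, both depending only on $d$ and $U$, with $m=1$ when $d\le2$. For $z=E+i\eta$, let $G_z$ be the convolution kernel of $(-\Delta-z)^{-1}$. For two lists of points, $G_z(Y,Y')$ denotes the matrix $[G_z(y_i-y'_l)]$.

An excursion from a point $X$ follows an itinerary $\omega=(E,y_0,Y_1,\dots,Y_\ell)$, where $\ell\ge0$ and each $Y_j$ is a list of $m$ points. Set $Y_0=(y_0)$. The particle visits these $1+m\ell$ points in order at odd iterates, which we call \emph{impacts}, and is back at $X$ at even iterates. It reads $b_0=f_2(y_0)$ and then updates
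\begin{subequations}\label{eq:model}
\begin{align}
b_j&=-\frac{\Lambda}{m}\operatorname{diag}\Bigl(\frac VU(Y_j)\Bigr)G_z(Y_j,Y_{j-1})\,b_{j-1},\qquad 1\le j\le\ell,\label{eq:b}\\
A&=\frac{e^{-izt}}{2\pi i z^2}\,G_z(X,Y_\ell)\,b_\ell,\\
Z&=f_0(X)-itf_1(X)+2^{\ell+1}w_\ell(X)\,\frac{A}{W(\omega,X)},\\
\xi&=\operatorname{sgn}\bigl(\Re(\varphi Z)-r\,w(X)\bigr).\label{eq:kick}
\end{align}
\end{subequations}
Each component of $b_j$ uses $V$ only at the current impact. The result of the excursion is the kick $\xi=\pm1$, after which the registers $b_j$ are erased. The numbers $\varphi$ and $r$ are specified below. The weights are fixed functions, independent of the experiment:
\begin{align}
W(\omega,X)&=\frac{e^{\eta T}F(y_0)}{2\pi|z|^2}\,\|G_z(X,Y_\ell)\|\prod_{j=1}^{\ell}\Bigl\|\frac\Lambda m G_z(Y_j,Y_{j-1})\Bigr\|,\label{eq:W}\\
w_\ell(X)&=\int W(\omega,X)\,d\mu_\ell(\omega),\qquad
w=(1+T)F+\sum_{\ell\ge0}2^{\ell+1}w_\ell .
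\end{align}
Here $d\mu_\ell=dE\,dy_0\,d\nu^{\otimes m\ell}$, and $\|\cdot\|$ is the Euclidean operator norm. Lemma \ref{lem:mean} shows that $w\in L^2$.

\paragraph{Trials.}
A trial has a label $(X,\varphi)$ and two counters $S,S'$ that start at zero. Each \emph{round} consists of two excursions from $X$. The first kick is added to $S$ and the second to $S'$. If either counter is zero at the end of a round, the trial fails and a new trial begins.

\paragraph{Clocks.}
All choices are made by two numbers $\tau,\tau'\in[0,1]$, initially independent and uniform. Once per excursion, each clock emits a seed and advances. In binary,
\begin{equation}\label{eq:clock}
\tau=0.\beta_1\beta_2\beta_3\ldots\quad\text{emits}\quad u=0.\beta_1\beta_3\beta_5\ldots\quad\text{and becomes}\quad 0.\beta_2\beta_4\beta_6\ldots
\end{equation}
Different seeds use disjoint sets of digits, so they are independent and uniform.

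Every probability kernel into a Borel space can be realized by a measurable function of one uniform variable \cite[Lemma 3.22]{Kallenberg}. We fix such functions with the following laws.
\begin{itemize}
\item At the start of a trial, the seed $u'$ of $\tau'$ gives $X$ with density $w^2/\|w\|_2^2$, and an independent uniform $\varphi\in\{1,i\}$.
\item In each excursion, $X$ and the seed $u$ of $\tau$ give $\ell$ with probability $2^{-\ell-1}$, then $\omega$ with law $W(\omega,X)\,d\mu_\ell/w_\ell(X)$, and an independent uniform $r\in[-1,1]$.
\end{itemize}

This is a model of the form \eqref{eq:local}. The itinerary is a function of $X$ and the clock, so it need not be stored. The state consists of the clocks, the label, two registers in $\mathbb C^m$, the counters, and a fixed number of integer indices that record progress through the trial. Its dimension does not depend on $T$, on the packet, or on the accuracy.

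\begin{theorem}\label{thm:main}
For every experiment, every $t\in[0,T]$ and almost every initial pair $(\tau,\tau')$, there is a point $X_\infty$ with $x_{2n}=X_\infty$ for all large $n$. For every Borel set $B$,
\begin{equation}\label{eq:born}
\P(X_\infty\in B)=\int_B|\psi(t,x)|^2\,dx .
\end{equation}
Moreover, $\P(x_{2j}\ne X_\infty\text{ for some }j\ge n)\le C/n$. In particular, $x_{2n}$ has error at most $C/n$.
\end{theorem}

In other words, the Born probability of $B$ is the area of its basin of attraction in the unit square of initial clock values. The proof is in Appendices \ref{app:excursion} and \ref{app:counters}.

The clock \eqref{eq:clock} is measurable but not smooth. The logistic map $L(\tau)=4\tau(1-\tau)$ used in \cite{Rahman} suffices for any prescribed accuracy, in the following sense.

\begin{proposition}\label{prop:logistic}
Let each clock instead advance by $L^q$ and emit $\frac2\pi\arcsin\sqrt\tau$, with independent arcsine-distributed initial values. Then for every experiment, $n$ and $B$,
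\[
\limsup_{q\to\infty}\Bigl|\P(x_{2n}\in B)-\int_B|\psi(t,x)|^2dx\Bigr|\le \frac Cn .
\]
\end{proposition}

\section{Three canonical examples}

The three examples of \cite{Rahman} are now instances of \eqref{eq:born}.

In free space, take a one-dimensional minimum-uncertainty Gaussian with position variance $\sigma_0^2$. Then $X_\infty$ is Gaussian with variance $\sigma_0^2+t^2/\sigma_0^2$, so quadrupling the time multiplies the gain in variance by $16$. For comparison, \cite{Rahman} reports standard deviations $0.118$, $0.223$ and $0.388$ at mean positions $0$, $5$ and $20$. The corresponding ratio is about $3.8$, close to the diffusive value $4$.

For the double slit, let $V$ be a screen of finite size and height with two openings, in two or three dimensions, and let $\psi_0$ be a smooth packet compactly supported in front of it. The density of $X_\infty$ is the Schr\"odinger interference pattern. Closing or moving a slit changes the pattern correctly, with the same map and the same initial ensemble.

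Hardy's argument does not apply, because one particle may visit both slits. In fact such visits are necessary. Suppose that $V'$ is obtained from $V$ by plugging a slit region $D$, and let $\psi'$ be its solution. In any model \eqref{eq:local}, the trajectories for $V$ and $V'$ from the same $s_0$ agree until they enter $D$. Hence any model satisfying \eqref{eq:born} has
\[
\P_{V'}(X_\infty\in B\text{ and the trajectory enters }D)\ge\int_B|\psi'(t)|^2-\int_B|\psi(t)|^2 .
\]
If $B$ is a dark fringe of $V$ that is bright for $V'$, nearly every particle that settles in $B$ under $V'$ has visited the closed slit.

Finally, let $V$ be a square barrier on $[0,a]$, with a smooth packet compactly supported to its left. In \cite{Rahman}, only particles with kinetic energy above the barrier cross it. Here the transmitted fraction is $\int_a^\infty|\psi(t)|^2$ for any barrier height allowed by $U$. The conditional law of the transmitted particles is also the quantum one, so any Hartman advance \cite{Hartman} of the transmitted packet is reproduced exactly.

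\section{Varying the number of impacts}

The particle of Theorem \ref{thm:main} keeps making excursions forever. We can stop it at little cost. Fix an integer $N\ge2$, and \emph{accept} a trial that has survived $k$ rounds as soon as
\begin{equation}\label{eq:stop}
k=N\qquad\text{or}\qquad \min(|S|,|S'|)\ge2\sqrt{k\log N}.
\end{equation}
The particle then rests at $X$.

\begin{theorem}\label{thm:rest}
Under \eqref{eq:stop}, the particle comes to rest after at most $C\log N$ iterations on average, and its rest position has error at most $C/N$.
\end{theorem}

The error is therefore exponentially small in the mean number of impacts. The proof is in Appendix \ref{app:counters}. Repeating the procedure gives an ensemble that follows the Schr\"odinger evolution at every iterate.

\begin{corollary}\label{cor:time}
Let each iteration take time $h<1/4$. There is a finite-dimensional local trajectory model such that, after a preparation time that vanishes with $h$, the position $x_n$ has error at most $Ch^{1/2}\log(1/h)$ at time $nh$, for all $0\le nh\le T$.
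\end{corollary}

\begin{proof}
Divide the iterates into windows of length $N$, the first starting at an index uniform on $\{-N+1,\dots,0\}$. In a window starting at $n'$, run the stopped model with fresh seeds and $t=\max(n'h,0)$. The age $j$ of iterate $n$ within its window is uniform on $\{0,\dots,N-1\}$. Given $j$, the particle is still moving with probability at most $\min(1,Cj^{-1}\log N)$, by Markov's inequality. The Born laws at times $t$ and $nh$ differ by at most $\|\psi(t)-\psi(nh)\|_2\le Nh\|F\|_2$. The error is thus at most $C(N^{-1}\log^2N+Nh)$. Take $N=\lceil h^{-1/2}\log(1/h)\rceil$.
\end{proof}

The rates in Theorems \ref{thm:main} and \ref{thm:rest} are the best possible.

\begin{theorem}\label{thm:lower}
Let $D\subset\R^d$ be an open ball and let $M,t>0$. There are a Schwartz packet $\psi_0$ vanishing near $\overline D$ and constants $c,\eps_0>0$ such that the following holds for every local trajectory model, with any state space.
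\begin{enumerate}
\item[(i)] For each $n\ge1$, there is a potential $|V|\le M1_D$ for which $x_n$ has error at least $c/n$ at time $t$.
\item[(ii)] Suppose that for every $|V|\le M1_D$ the particle comes to rest almost surely, with error at most $\eps\in(0,\eps_0]$. Then for some such $V$ it visits at least $c\log(1/\eps)$ distinct points on average.
\end{enumerate}
\end{theorem}

These experiments satisfy \eqref{eq:class} with $U=M1_D$ and a single $F$, so the upper and lower bounds match. The model in Theorem \ref{thm:lower} may even be designed for the given $\psi_0$, $t$ and $n$. The proof is in Appendix \ref{app:lower}.

\section{Discussions}

A single deterministic particle with finitely many internal variables can reproduce Schr\"odinger position statistics exactly, while touching the apparatus only where it is. Nothing travels along the empty paths and nothing is left behind in the apparatus. The role of collapse is played by the escape of two counters from zero. The lower bounds show that dark regions of the pattern set the cost of such a description: accuracy $\eps$ requires order $1/\eps$ impacts under a fixed budget, and order $\log(1/\eps)$ on average.

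The model is an existence result, and its limits should be kept in view. The free Green's function is part of its law, so it does not derive quantum mechanics from Newtonian mechanics. Locality means \eqref{eq:local} and imposes no speed limit on the jumps. The theorems concern one particle, a static apparatus and one-time position distributions. They say nothing about Bell tests or delayed choice. Our constants grow exponentially with $\eta T$.

Two questions remain open. We do not know whether a smooth clock can give exact agreement. We also do not know whether the rate in Corollary \ref{cor:time} can be improved to the order $h$ permitted by Theorem \ref{thm:lower}.

\appendix

\section{Justification for the excursion rule}\label{app:excursion}

Let $\Im z=\eta\ge1$, and let $\kappa=\sqrt z$ with $\Im\kappa>0$. For $d=1,2,3$ respectively, $G_z(x)$ equals
\[
\frac{ie^{i\kappa|x|}}{2\kappa},\qquad \frac i4H_0^{(1)}(\kappa|x|),\qquad \frac{e^{i\kappa|x|}}{4\pi|x|}.
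\]
We use the standard bound $|H_0^{(1)}(\zeta)|\le(2/(\pi|\zeta|))^{1/2}e^{-\Im\zeta}$ for $\Im\zeta\ge0$. In all three cases,
\[
|G_z(x)|\le|z|^{(d-3)/4}|x|^{(1-d)/2}e^{-|x|\Im\kappa}.
\]
Since $2\Im\kappa=\eta/\Re\kappa\ge|z|^{-1/2}$, polar coordinates give
\begin{equation}\label{eq:green}
\|G_z\|_2^2\le4\pi|z|^{1/2},\qquad
\sup_y\int U(x)|G_z(x-y)|^2dx\le\eta^{(d-3)/2}\,\Gamma,
\end{equation}
where $\Gamma=4\pi M+\Lambda$. For the second bound, split the integral at $|x-y|=1$.

In three dimensions the second bound does not improve as $\eta$ grows. This is why the particle makes $m$ impacts per scattering order: they recover enough cancellation to make the path sum converge for potentials of any size.

\begin{lemma}\label{lem:matrix}
There are $\eta>\max(1,M)$ and $m\ge1$, with $m=1$ if $d\le2$, such that for independent $Y,Y'\sim\nu^{\otimes m}$ and all $z$ with $\Im z=\eta$,
\[
\E\Bigl\|\frac\Lambda mG_z(Y,Y')\Bigr\|^2\le\frac1{16}.
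\]
\end{lemma}

\begin{proof}
If $d\le2$ and $m=1$, the left side is at most $\Lambda\Gamma\eta^{-1/2}$ by \eqref{eq:green}, so it suffices to take $\eta$ large.

Let $d=3$. Write $G_z=g+g'$ with $g'=G_z1_{\{|x|<\delta\}}$, so that $|g|\le1/\delta$. Let $Q=(\Lambda/m)g(Y,Y')$, and let $K$ be the operator on $L^2$ with kernel $U^{1/2}(x)g(x-y)U^{1/2}(y)$. Define $Q'$ and $K'$ from $g'$ in the same way. In the Hilbert--Schmidt norm,
\[
\E\|Q'\|_{HS}^2=\|K'\|_{HS}^2\le4\pi M\Lambda\delta=:\beta^2,\qquad \|K\|_{HS}^2\le\Lambda\Gamma .
\]
Also $K+K'=U^{1/2}(-\Delta-z)^{-1}U^{1/2}$ has norm at most $M/\eta$. Hence $\|K\|\le M/\eta+\beta$.

Now expand
\[
\|Q\|^4\le\operatorname{tr}\bigl((QQ^*)^2\bigr)=\sum_{i,i',l,l'}Q_{il}\overline{Q_{i'l}}\,Q_{i'l'}\overline{Q_{il'}} .
\]
A term with $i\ne i'$ and $l\ne l'$ involves four independent points, so its mean is $m^{-4}\operatorname{tr}((KK^*)^2)\ge0$. There are at most $2m^3$ other terms, each of modulus at most $(\Lambda/(m\delta))^4$. Since $\operatorname{tr}((KK^*)^2)\le\|K\|^2\|K\|_{HS}^2$,
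\[
\bigl(\E\|Q+Q'\|^2\bigr)^{1/2}\le\beta+\Bigl[(M/\eta+\beta)^2\Lambda\Gamma+\frac{2\Lambda^4}{m\delta^4}\Bigr]^{1/4}.
\]
This bound does not depend on $\Re z$. Choose $\delta$ small, and then $\eta$ and $m$ large.
\end{proof}

\begin{lemma}\label{lem:mean}
We have $w\in L^2$. For almost every $X$, an excursion from $X$ satisfies $|Z|\le w(X)$ and $\E Z=\psi(t,X)$.
\end{lemma}

\begin{proof}
Fix $z$, $y_0$ and $\ell\ge1$, and consider the product over $j$ in \eqref{eq:W}. Its first factor has second moment at most $\Lambda\Gamma/m$ by \eqref{eq:green}. The others have second moment at most $1/16$. The factors with odd $j$ are mutually independent, and so are those with even $j$. By Cauchy--Schwarz, the product has mean at most $(\Lambda\Gamma/m)^{1/2}4^{1-\ell}$.

For every $Y_\ell$, the function $X\mapsto\|G_z(X,Y_\ell)\|$ has $L^2$ norm $\sqrt m\,\|G_z\|_2$. Minkowski's inequality therefore gives
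\[
\|w_\ell\|_2\le C4^{-\ell}\int_\R|z|^{-2}\|G_z\|_2\,dE\le C4^{-\ell}.
\]
The same bound holds for $\ell=0$, where the product is empty. Thus $w\in L^2$. By \eqref{eq:class} we have $|A|\le W$, and so $|Z|\le w(X)$.

For real $\lambda$ and $t\ge0$, closing the contour in the lower half-plane gives
\[
e^{-it\lambda}=1-it\lambda+\int_\R\frac{e^{-izt}}{2\pi iz^2}\,\frac{\lambda^2}{\lambda-z}\,dE .
\]
Put $R_z=(-\Delta-z)^{-1}$. Since $\eta>M$, the series $(H-z)^{-1}=\sum_\ell R_z(-VR_z)^\ell$ converges in norm, uniformly in $E$. The spectral theorem yields
\begin{equation}\label{eq:series}
\psi(t)=f_0-itf_1+\sum_{\ell\ge0}\int_\R\frac{e^{-izt}}{2\pi iz^2}\,R_z(-VR_z)^\ell f_2\,dE
\end{equation}
in $L^2$.

Expand the matrix product $G_z(X,Y_\ell)b_\ell$ into its $m^\ell$ terms. Each term uses one point from each list, and $\Lambda(V/U)\,d\nu=V\,dy$. Each therefore integrates, over $y_0$ and the lists, to $m^{-\ell}(R_z(-VR_z)^\ell f_2)(X)$. So $\int A\,d\mu_\ell$ is the $\ell$th term of the sum in \eqref{eq:series} for almost every $X$. Fubini's theorem applies because $|A|\le W$ and $\sum w_\ell\in L^2$. Finally, the law of $(\ell,\omega)$ gives $\E[2^{\ell+1}w_\ell A/W]=\sum_\ell\int A\,d\mu_\ell$.
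\end{proof}

\section{Properties of the counters}\label{app:counters}

Each trial starts at a stopping time of an independent sequence of seeds. We may therefore treat the trials as independent copies of one trial, whose counters are continued forever. Given the label, Lemma \ref{lem:mean} and \eqref{eq:kick} show that the kicks are independent with mean
\[
\alpha=\frac{\Re(\varphi\,\psi(t,X))}{w(X)} .
\]
Let $S_k,S'_k$ be the counters after $k$ rounds. Let $\theta\le\infty$ be the round at which the trial fails.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ballot theorem \cite[Ch.~III]{Feller} states that $\P(S_1,\dots,S_k\ne0\mid S_k)=|S_k|/k$. Hence, given the label, $\P(\theta>k)=(\E|S_k|/k)^2$. Since $(\E S_k)^2\le(\E|S_k|)^2\le\E S_k^2$,
\begin{equation}\label{eq:survive}
\alpha^2\le\P(\theta>k\mid X,\varphi)\le\alpha^2+\frac1k .
\end{equation}
So $\P(\theta=\infty\mid X,\varphi)=\alpha^2$ and $\P(k<\theta<\infty)\le1/k$.

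The average of $\alpha^2$ over $\varphi\in\{1,i\}$ is $|\psi(t,X)|^2/(2w(X)^2)$. As $X$ has density $w^2/\|w\|_2^2$,
\[
\P(\theta=\infty,\ X\in B)=p\int_B|\psi(t,x)|^2dx,\qquad p=\frac1{2\|w\|_2^2}.
\]
Each trial thus survives forever with probability $p>0$, whatever the experiment. Almost surely one does, and its label $X_\infty$ satisfies \eqref{eq:born}.

For the rate, let $\mathcal R$ be the total number of rounds in the failed trials. If exactly $j$ trials fail and $\mathcal R>k$, then one of them lasts more than $k/j$ rounds. Since $\P(s<\theta<\infty)\le2/s$ for all real $s>0$,
\[
\P(\mathcal R>k)\le\sum_{j\ge1}j\,p(1-p)^{j-1}\frac{2j}{k}\le\frac4{p^2k}.
\]
The lengths $\ell$ of successive excursions are independent, with mean $1$ and variance $2$, because their conditional law does not depend on the past. The number of impacts in the first $k$ rounds therefore has mean $2k(1+m)$ and variance $4km^2$.

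For $n\ge4(1+m)$, take $k=\lfloor n/(4+4m)\rfloor$. By Chebyshev's inequality, the first $k$ rounds contain $n$ or more impacts with probability at most $4m/n$. Outside this event and the event $\mathcal R>k$, the $n$th impact and all later ones belong to the final trial. This gives the bound $C/n$. Smaller $n$ are covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:logistic}]
A kick is a function of the seed $u'_j$ that gave the label and the seed $u_k$ of the excursion. So $\{x_{2n}\in B\}$ is a fixed Boolean combination of finitely many events $\{(u'_j,u_k)\in\Omega\}$, where $j,k\le n$ and each $\Omega\subset[0,1]^2$ is measurable.

Each pair $(u'_j,u_k)$ is uniform on the square for every $q$. Replacing the sets $\Omega$ by close finite unions of rectangles therefore changes the probability by an arbitrarily small amount, uniformly in $q$. The seeds of each clock evolve by the $q$th iterate of the tent map, which is mixing of all orders. For unions of rectangles, the probability thus converges as $q\to\infty$ to its value for independent seeds. The same follows for general $\Omega$, and Theorem \ref{thm:main} applies.
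\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
A trial with $\theta=\infty$ is always accepted. We bound the probability that a trial is accepted although $\theta<\infty$. Acceptance at $k=N$ contributes at most $1/N$, by \eqref{eq:survive}. Otherwise, one counter reaches the threshold in \eqref{eq:stop} and later makes its first return to zero.

A path of $j$ steps that ends at zero has probability $2^{-j}(1-\alpha^2)^{j/2}\le2^{-j}$. Summing over first-return paths, the event just described is no more likely than it is for the symmetric walk. By Hoeffding's inequality, its probability for each counter is at most $\sum_{k\le N}2e^{-2\log N}=2/N$. So a trial is wrongly accepted with probability at most $5/N$. Summing over the trials before the first with $\theta=\infty$, the rest position differs from $X_\infty$ with probability at most $5/(pN)$.

Next, fix the label and let $\rho\le N$ be the number of rounds until failure or acceptance. Put $k_0=16\alpha^{-2}\log N$, with $k_0=\infty$ if $\alpha=0$. By \eqref{eq:survive},
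\[
\sum_{1\le k<\min(k_0,N)}\P(\rho>k)\le17\log N+1 .
\]
For $k\ge k_0$ the threshold is at most $k|\alpha|/2$. If $\rho>k$, then both counters have avoided zero and one of them has modulus below $k|\alpha|/2$. By the ballot theorem and Hoeffding's inequality, a given counter avoids zero and ends below this level with probability at most $\frac{|\alpha|}2e^{-k\alpha^2/8}$. The other avoids zero with probability at most $(\alpha^2+1/k)^{1/2}\le2|\alpha|$. Hence $\P(\rho>k)\le2\alpha^2e^{-k\alpha^2/8}$, and these terms sum to at most $16$.

Thus $\E\rho\le17\log N+18$. The mean number of trials is at most $1/p$, and a round takes $4(1+m)$ iterations on average. Two applications of Wald's identity finish the proof.
\end{proof}

\section{Justification for the lower bounds}\label{app:lower}

We first find a region that is exactly dark for $V=0$ and whose amplitude responds to a weak potential at first order.

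\begin{lemma}\label{lem:dark}
There are a normalized Schwartz packet $\psi_0$ vanishing near $\overline D$, a ball $B$, and a real $v\in C_c(D)$ with $|v|\le M$, such that the Born probability $\Pi(a)$ of $B$ at time $t$ under the potential $av$ satisfies
\[
\Pi(a)=\gamma a^2+O(|a|^3),\qquad \gamma>0 .
\]
\end{lemma}

\begin{proof}
For any $R$, there is a nonzero Schwartz function $g$ such that $g$ and $\hat g(k)=\int g(x)e^{-2\pi ixk}dx$ both vanish on $[-R,R]$. We use a construction from \cite{Kol}. Let $\mu=\sum_jc_j\delta_{j/q}$, where $c$ has period $q^2$. Then $\hat\mu$ has the same form, with coefficients linear in $c$. Requiring both measures to vanish on $[-R-2,R+2]$ imposes $O(q)$ linear conditions on $q^2$ unknowns, so there is a nonzero solution for large $q$.

Put $g=(\mu*g_1)g_2$. Here $g_1$ is a smooth bump supported in $|x|<1/(2q)$, and $\hat g_2$ is a smooth bump supported in $[-1,1]$. Then $g$ is Schwartz, and it is nonzero because $g_2$ is analytic. Both $g$ and $\hat g=(\hat\mu\hat g_1)*\hat g_2$ vanish on $[-R,R]$. For $d>1$, take tensor products.

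Choose a ball $B$ away from $\overline D$. Let $\psi_0=e^{-i|x|^2/4t}g$, normalized, and let $\psi^0(s)=e^{is\Delta}\psi_0$. Then $|\psi^0(t,x)|$ is proportional to $|\hat g(x/4\pi t)|$. For large $R$, both $\psi_0$ and $\psi^0(t)$ vanish near $\overline D\cup\overline B$.

By Duhamel's formula, the solution for $av$ equals $\psi^0(t)+a\chi+O(a^2)$ in $L^2$, where
\[
\chi(x)=-i\int_Dv(y)I(|x-y|^2,y)\,dy,\qquad
I(\lambda,y)=\int_0^t\frac{e^{i\lambda/(4(t-s))}\psi^0(s,y)}{(4\pi i(t-s))^{d/2}}\,ds .
\]
On $D$ we have $\psi^0(s,y)=O(t-s)$, so the last integral converges absolutely and $I$ is continuous. It remains to choose $v$ with $\gamma=\|\chi\|^2_{L^2(B)}>0$.

Suppose that no such $v$ exists. Then $I(|x-y|^2,y)=0$ for all $x\in B$ and $y\in D$. For fixed $y$, the function $I(\cdot,y)$ is holomorphic in the upper half-plane, continuous up to the real axis, and zero on an interval. By Schwarz reflection it vanishes identically. It is also the Fourier transform of an integrable function of the variable $1/(4(t-s))$. Hence $\psi^0(s,y)=0$ for $0\le s\le t$ and $y\in D$.

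The function $s\mapsto\psi^0(s,y)$ extends holomorphically to $\Im s<0$, so by the same argument it vanishes there. At $s=-i$ this says that $e^{\Delta}\psi_0=0$ on $D$. But $e^\Delta\psi_0$ is real analytic and $e^\Delta$ is injective. So $\psi_0=0$, a contradiction.
\end{proof}

For this packet and any $|V|\le M1_D$, the functions $f_j=(-\Delta)^j\psi_0$ do not depend on $V$. A visit to $x$ therefore reveals nothing about $V$ except $V(x)$.

Next we hide $av$ in noise. Partition $\R^d$ into cubes $Q$ of side $2^{-j}$ with centers $y_Q$. For $|a|\le1/2$, give the cubes independent signs with means $ae_Q$, where $e_Q=v(y_Q)/M\in[-1,1]$. Let $V_j$ equal $M$ times the sign of $Q$ on $Q\cap D$, and let it vanish outside $D$.

\begin{lemma}\label{lem:noise}
As $j\to\infty$, the mean Born probability of $B$ under $V_j$ tends to $\Pi(a)$.
\end{lemma}

\begin{proof}
For bounded $f$, the variable $\int V_jf$ has variance $O(2^{-jd})$, and its mean tends to $\int avf$. Apply the Borel--Cantelli lemma to a countable set of such $f$ that is dense in $L^1(D)$. It follows that almost surely $V_j\to av$ in the weak-$*$ topology of $L^\infty(D)$.

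Let $H_j=-\Delta+V_j$ and $H=-\Delta+av$. The resolvent identity gives
\[
(H_j-i)^{-1}-(H-i)^{-1}=\bigl[1-(H_j-i)^{-1}V_j\bigr](-\Delta-i)^{-1}1_D\,(av-V_j)(H-i)^{-1}.
\]
The bracket is uniformly bounded, $(-\Delta-i)^{-1}1_D$ is compact, and multiplication by $av-V_j$ tends to zero weakly. So the resolvents converge strongly. Strong resolvent convergence of self-adjoint operators implies strong convergence of their unitary groups \cite[Theorems VIII.19 and VIII.21]{RS}. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $0<a_0\le1/4$ so that $\gamma a^2/2\le\Pi(a)\le2\gamma a^2$ for $|a|\le2a_0$. Suppose that the model has error at most $\eps>0$ for every $|V|\le M1_D$. Let $P_a$ be the probability that its output lies in $B$, averaged over $V_j$. We use at most three values of $a$. By Lemma \ref{lem:noise}, we can fix $j$ so large that $|P_a-\Pi(a)|\le2\eps$ for each of them. In particular, $P_0\le2\eps$.

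For fixed $s_0$, the trajectory is a decision tree in the signs. A branch that reads the signs $\zeta_Q$ of a set of distinct cubes has probability
\[
p_a=\prod_Q\frac{1+ae_Q\zeta_Q}2 .
\]

(i) The position $x_n$ is determined by a branch with at most $n$ cubes. For $|y|\le a\le1/4$ we have $(1+y)^2\le(1+2y)(1+2a^2)$. Hence $p_a^2\le e^{2na^2}p_0\,p_{2a}$. Sum over the branches that end in $B$ and integrate over $s_0$. Cauchy--Schwarz gives
\[
P_a^2\le e^{2na^2}P_0\,P_{2a}.
\]
Take $a=a_0/\sqrt n$. If $\eps\le\gamma a^2/8$, then $P_a\ge\gamma a^2/4$ and $P_{2a}\le9\gamma a^2$, so
\[
\frac{\gamma^2a^4}{16}\le18e^{1/8}\,\eps\,\gamma a^2 .
\]
Whether or not $\eps\le\gamma a^2/8$, we conclude that $\eps>\gamma a_0^2/(400n)$.

(ii) Take $a=a_0$ and $\eps\le\Pi(a_0)/8$. Suppose that the mean number of points visited is at most $k$ for every $V$, and put $k'=2k/\Pi(a_0)$. Consider the event that the particle rests in $B$ after visiting at most $k'$ points. By Markov's inequality, its probability at $a=a_0$ is at least
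\[
\Pi(a_0)-2\eps-\frac{\Pi(a_0)}2\ge\frac{\Pi(a_0)}4 .
\]
For each $s_0$, this event is a disjoint union of branches with at most $k'$ cubes. On each of them, $p_0\ge(4/5)^{k'}p_{a_0}$. Therefore
\[
2\eps\ge P_0\ge\Bigl(\frac45\Bigr)^{k'}\frac{\Pi(a_0)}4 .
\]
This gives $k\ge c\log(1/\eps)$ for all small $\eps$.
\end{proof}

\end{document}
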